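\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\pe}{p_{\E}}
\newcommand{\por}{p_{\mathrm{or}}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title{Thresholds for non-spanning subgraphs of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which graphs does $G_{n,p}$ contain when $p$ is a constant? Kahn and Kalai conjectured that in this range the threshold $p_c(H)$ is within a constant factor of the expectation threshold. For fixed $\alpha>0$, we determine $p_c(H)$ up to an additive $o(1)$ for every graph $H$ on at most $(1-\alpha)n$ vertices, with no restriction on its degrees. It is the least $p$ for which the out-neighborhoods in some orientation of $H$ satisfy a Hall-type condition. We deduce that the conjecture is true for graphs on $n^{1-\Omega(1)}$ vertices and false for every order $n^{1-o(1)}$. We also find the order of the largest gap, which for graphs on at most $n/2$ vertices is $\log\log n$.
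\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$ with at most $n$ vertices, the \emph{threshold} $p_c(H)$ is the edge probability at which $G_{n,p}$ has an even chance of containing a copy of $H$. Counting subgraphs gives two standard estimates from below. If $X_F$ and $N(H,F)$ count the copies of $F$ in $G_{n,p}$ and in $H$, these are the \emph{expectation threshold} and the \emph{fractional expectation threshold},
\[
\pe(H)=\min\{p:\E X_F\ge 1\ \ \forall F\sub H\},\qquad
q_f(H)=\min\{p:\E X_F\ge N(H,F)\ \ \forall F\sub H\},
\]
where $F$ has no isolated vertices. They satisfy $\pe\le q_f\le 2p_c$. In the other direction, $p_c$ exceeds $q_f$ by at most a logarithmic factor \cite{FKNP} (see also \cite{PP}). After partial results in \cite{DKP,Tran}, the ``second'' Kahn--Kalai conjecture,
\begin{equation}\label{second}
p_c(H)=O\bigl(\pe(H)\log(2e_H)\bigr),
\end{equation}
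was proved in \cite{OAI}.

This paper concerns the dense range, in which $p_c(H)$ is bounded away from zero. Here a logarithm is too much to lose, since \eqref{second} says nothing about a graph with $\pe(H)\ge 1/\log e_H$. Precise answers are known for cliques \cite{BE} and, more generally, for graphs of maximum degree $n^{o(1)}$. For these, Riordan's theorem \cite{Riordan}, improving on Alon and F\"uredi \cite{AF}, gives $p_c(H)=\max_{F\sub H}n^{-v_F/e_F}+o(1)$. For arbitrary graphs, Kahn and Kalai \cite[Conjecture 5]{KK} proposed that for each $\eps>0$ there is a $K$ such that
\begin{equation}\label{conj}
p_c(H)<K\pe(H)\qquad\text{whenever}\qquad \eps<p_c(H)<1-\eps.
\end{equation}

A spanning counterexample to \eqref{conj} can be extracted from the literature, although we have not seen this remarked. Take a caterpillar on $n$ vertices whose spine consists of $C\log n$ vertices of nearly equal degree, with $C$ large. By results of Krivelevich \cite{Kri} (compare \cite{KSS}), its threshold is bounded away from $0$ and $1$, while $\pe=O(1/\log n)$. This example depends on the spine having to dominate the host, and its threshold falls to $O(1/\log n)$ once the host has $2n$ vertices. It therefore leaves \eqref{conj} open for non-spanning graphs, and does not suggest what their thresholds are. We answer both questions.

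Given an orientation of $H$, write $\Gamma^+(v)$ for the out-neighborhood of $v$. Let $W$ contain each vertex of $H$ independently with probability $p$. The \emph{orientation threshold} $\por(H)$ is the least $p$ for which some orientation satisfies
\begin{equation}\label{hall}
|U|\le n\,\pr\bigl(\Gamma^+(v)\sub W\text{ for some }v\in U\bigr)\qquad\text{for all }U\sub V(H).
\end{equation}
Informally, each vertex takes responsibility for its out-edges, and \eqref{hall} asks that, in expectation, at least $|U|$ host vertices are fit to play some member of $U$.

\begin{thm}\label{MT}
Fix $\alpha>0$. Uniformly over all graphs $H$ with $v_H\le(1-\alpha)n$,
\[p_c(H)=\por(H)+o(1).\]
\end{thm}

For example, a nearly regular orientation of $K_k$ recovers the familiar $k\sim2\log_{1/p}n$. Theorem~\ref{MT} lets us say exactly how far \eqref{conj} is from the truth.

\begin{thm}\label{gap}
Let $2\le m\le n/2$ and $\tau=\log n/\log(n/m)$.
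\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tau\to\infty$, then there is a graph $H$ with $v_H\le m$,
\[p_c(H)=1/2+o(1)\qquad\text{and}\qquad \pe(H)\le q_f(H)\le e/\log_2\tau.\]
\item For each $\eps>0$ there is a $K=K(\eps)$ such that every $H$ with $v_H\le m$ and $p_c(H)\ge\eps$ satisfies
\[p_c(H)\le K\pe(H)\log(2\tau).\]
\end{enumerate}
\end{thm}

Both theorems grow out of Dubroff's construction \cite{Dub} of small graphs with $p_c\gg q_f$, whose thresholds are $n^{-1/2+o(1)}$. He attaches many demands to a core that can be placed in comparatively few ways. A union bound over the placements is then affordable, and for each placement the demands form a coupon collector problem. We keep the core and the union bound, but make every host vertex a collector, whose coupons are its neighbors in the core. This gives Theorem~\ref{gap}(a). The lower bound in Theorem~\ref{MT} runs the same argument on an arbitrary graph, with the vertices of high degree as the core, and the upper bound shows that there is no further obstruction. The main tool for the latter is a version of Riordan's theorem in which every vertex has its own list of allowed images (Lemma~\ref{lists}).

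Both directions of our proof use the $\alpha n$ spare vertices, and we do not know whether Theorem~\ref{MT} holds for spanning graphs.

\subsubsection*{Usage}
We write $v_H$ and $e_H$ for the numbers of vertices and edges of $H$, $\Gamma(v)$ for a neighborhood, $d^+(v)$ for an out-degree, and $e(U)$ for the number of edges inside $U$. For a function $b$ on vertices, $b(U)=\sum_{v\in U}b(v)$. An edge set is identified with the graph it spans. The law of a $p$-random subset of a finite set is $\mu_p$. Logarithms are natural unless a base is shown. We always take $n$ large. Asymptotic notation may depend on fixed parameters such as $\alpha$ and $p$, but is uniform over graphs, vertices and sets.

\section{Construction}

Here we prove Theorem~\ref{gap}(a), using Theorem~\ref{MT} only for the upper bound on $p_c(H)$. Set
\[k=\lceil\log_2\tau\rceil,\qquad r=\Bigl\lfloor\frac{\log n}{2\log k}\Bigr\rfloor,\qquad t=\Bigl\lfloor\frac m{2k^r}\Bigr\rfloor.\]
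The \emph{core} of $H$ is an independent set divided into $r$ blocks of size $k$. For each of the $k^r$ transversals of the blocks, add $t$ \emph{outer} vertices whose neighborhood is that transversal. (The transversals generate the ``dual tribes'' family discussed in \cite{KK}.) Since $m=n^{1-o(1)}$, $k^r\le\sqrt n$ and $rk=O(\log^2n)$, we have $tk^r\sim m/2$ and $v_H\le m$.

To bound $q_f(H)$, take a uniformly random labeled copy of $H$ in $K_n$ and condition on the position of the core. Put $n'=n-rk\ge tk^r$. Suppose $T$ is a set of edges joining the core to $j$ other vertices, whose degrees in $T$ are $d_1,\dots,d_j\ge1$. The copy contains $T$ with probability at most
\[\frac{\prod_i tk^{r-d_i}}{n'(n'-1)\cdots(n'-j+1)}\le e^jk^{-|T|}\le(e/k)^{|T|},\]
and it contains no edge set of any other form. Removing the conditioning gives $N(H,F)/N(K_n,F)\le(e/k)^{e_F}$ for all $F\sub H$. Thus $q_f(H)\le e/k$.

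\subsection*{The threshold}
Fix $p\in(0,1)$ and a placement of the core in $G_{n,p}$. The other vertices independently have a neighbor in every block with probability $\zeta=(1-(1-p)^k)^r$. Now
\[\frac{\log(1/\zeta)}{\log(n/m)}\sim\frac{\tau(1-p)^k}{2\log k},\]
which tends to infinity if $p<1/2$ and to zero if $p>1/2$.

If $p<1/2$, then $n\zeta=o(m)$. A copy of $H$ needs $tk^r$ vertices with a neighbor in every block, so a union bound over the core gives
\[\pr(H\sub G_{n,p})\le n^{rk}\bigl(en\zeta/(tk^r)\bigr)^{tk^r}=o(1).\]

If $p>1/2$, then $n\zeta\ge m$. Orient all edges toward the core. Condition \eqref{hall} is trivial if $U$ meets the core. Otherwise $U$ uses at least $|U|/t$ transversals. Given that $W$ meets every block, a random transversal inside $W$ is uniform among all transversals. So the right side of \eqref{hall} is at least $n\zeta|U|/(tk^r)\ge|U|$. Hence $\por(H)\le p$, and Theorem~\ref{MT} gives $p_c(H)\le1/2+o(1)$.\qed

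\section{A lower bound on the threshold}

Fix $0<p<p'<1$ and let $v_H\le(1-\alpha)n$. Theorem~\ref{MT} follows by applying the next two statements to consecutive points of a fine grid in $(0,1)$:
\begin{align}
p_c(H)\le p\quad&\Longrightarrow\quad\por(H)\le p',\label{lower}\\
\por(H)\le p\quad&\Longrightarrow\quad\pr(H\sub G_{n,p'})=1-o(1).\label{upper}
\end{align}
This section proves \eqref{lower}. Here and in the next section we fix $p_1,p_2$ with $p<p_1<p_2<p'$.

For a family $(S_v)_{v\in L}$ of subsets of a finite set and $U\sub L$, let $\up U$ consist of the sets containing $S_v$ for some $v\in U$. Call the family \emph{$(p,M)$-Hall} if $|U|\le M\mu_p\up U$ for all $U\sub L$. We use two simple facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{add} The property survives deleting members, shrinking sets and increasing $M$. The union of a $(p,M_1)$-Hall family and a $(p,M_2)$-Hall family is $(p,M_1+M_2)$-Hall.
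\item\label{boost} If $0<\theta<1$, a $(p,M)$-Hall family with at most $m$ members is $(p^\theta,M^\theta m^{1-\theta})$-Hall. This holds because $\mu_{p^\theta}(\mathcal A)\ge\mu_p(\mathcal A)^\theta$ for every increasing $\mathcal A$ \cite[Theorem 2.38]{Grimmett}.
\end{enumerate}
We also need three lemmas, whose proofs are at the end of the section. The first is a variant of Hakimi's orientation theorem \cite{Hakimi}.

\begin{lem}\label{orient}
Let $F$ be a graph, $b:V(F)\to\{0,1,\dots\}$ and $Z_0\sub V(F)$. There is a set $Z\supseteq Z_0$ with $b(Z)-e(Z)\le b(Z_0)$ such that the edges not inside $Z$ can be oriented with all tails outside $Z$ and $d^+(v)\le b(v)$ for all $v$.
\end{lem}

The second says that elements of the sets $S_v$ may be traded for elements that few sets share. The numbers $p<p'$ in the next two lemmas are arbitrary constants in $(0,1)$.

\begin{lem}\label{exchange}
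There is a $\delta=\delta(p,p')\in(0,1)$ with the following property. Let $(S_v)_{v\in L}$ be $(p,M)$-Hall with $M=\Theta(n)$, and let $A$ be a subset of the ground set. Let $R_v$, $v\in L$, be sets disjoint from $A$, with $|R_v|\le|S_v\sm A|+o(\log n)$ and no element in more than $n^\delta$ of them. Then there are nonnegative functions $\pi_v$ of a $p'$-random subset $W$ of $A\cup\bigcup_vR_v$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pi_v(W)=0$ unless $(S_v\cap A)\cup R_v\sub W$;
\item $\pi_v\le n^{-3\delta}(p')^{|S_v\sm A|-|R_v|}$;
\item $\E\pi_v=(1-o(1))/M$;
\item $\sum_v\pi_v\le1+o(1)$ with probability $1-n^{-\omega(1)}$.
\end{enumerate}
In particular, the sets $(S_v\cap A)\cup R_v$ form a $(p',(1+o(1))M)$-Hall family.
\end{lem}

The third replaces a union bound over all $U$ by a much smaller one.

\begin{lem}\label{containers}
Let $1\le m\le n$ and let $(S_j)_{j\in J}$ be a family with $|J|\le m\log^2n$. There are at most $e^{m/\log n}$ families $\cC$, called containers, each with $n\mu_p(\cC)\le2m$, such that the following holds. If $U\sub J$ and $n\mu_{p'}\up U\le m$, then some container satisfies
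\[\up U\sub\cC\qquad\text{and}\qquad n\mu_p(\cC)\le n\mu_{p'}\up U+3m/\log n.\]
\end{lem}

Now assume $p_c(H)\le p$ and fix a small $\kappa>0$. We build the orientation in layers.

\begin{claim}\label{peel}
Every nonempty $X\sub V(H)$ has a subset $L$ with $|X\sm L|\le\kappa|X|$ such that the edges of $H[X]$ meeting $L$ can be oriented with all tails in $L$ and with $(\Gamma^+(v))_{v\in L}$ a $(p_2,(1+2\kappa)n)$-Hall family.
\end{claim}

\begin{proof}[Proof of \eqref{lower}]
Apply Claim~\ref{peel} to $V(H)$, remove $L$, and repeat. This orients $H$ and divides its vertices into layers $L_0,L_1,\dots$ with $|L_i|\le\kappa^i(1-\alpha)n$. Write $p'=p_2^\theta$. By \ref{boost} and \ref{add}, the out-neighborhoods form a $(p',M)$-Hall family with
\[M=(1+2\kappa)^\theta(1-\alpha)^{1-\theta}\,n\sum_{i\ge0}\kappa^{(1-\theta)i}.\]
This is at most $n$ if $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Claim~\ref{peel}]
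Put $m=|X|$ and $\gamma=1/\log\log n$. If $m\le\sqrt{\log n}$, then $np^m\ge m$, so $L=X$ works with any orientation. Assume $m>\sqrt{\log n}$.

Since $n^mp^{e(X)}\ge1/2$, we have $e(X)=O(m\log n)$. Let the core $A$ consist of the vertices of degree greater than $\log^3n$ in $H[X]$, so that $|A|=O(m/\log^2n)$, and let $F=H[X\sm A]$. For $v\in V(F)$ and $0\le j\le\log_{1/p}n$, let
\[S_{v,j}=(\Gamma(v)\cap A)\cup\{(v,1),\dots,(v,j)\},\]
where the $(v,i)$ are new \emph{private} elements. Apply Lemma~\ref{containers} to these sets, with $p_1$ in place of $p'$. For a container $\cC$ and $W\sub A$, let $h_\cC(W)$ be the probability that adding a $p$-random set of private elements to $W$ gives a member of $\cC$.

\smallskip\noindent\emph{Fixing the core.}
Some placement of $A$ extends to an embedding of $H[X]$ in $G_{n,p}$ with probability at least $n^{-|A|}/2$. Identify $A$ with its image, and for each other host vertex $x$ let $W_x$ be its neighborhood in $A$. The $W_x$ are independent $p$-random sets. By Bernstein's inequality,
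\begin{equation}\label{typical}
\sum_xh_\cC(W_x)\le n\mu_p(\cC)+\gamma^2m\qquad\text{for every container }\cC,
\end{equation}
except with probability $\exp(m/\log n-\gamma^4m/5)\le n^{-|A|}/4$. So we may fix values of the $W_x$ that satisfy \eqref{typical} and for which the placement extends with conditional probability at least $n^{-|A|}/4$. From now on $\pr$ is conditioned on these values. When an extension exists, choose one by a fixed rule and let $\phi$ be its restriction to $V(F)$.

\smallskip\noindent\emph{Choosing lists.}
Given nonempty sets $\Lambda_v$ of host vertices, let $\cE$ be the event that $\phi$ exists and $\phi(v)\in\Lambda_v$ for all $v\in V(F)$. Choose the $\Lambda_v$ to maximize $\pr(\cE)\prod_v|\Lambda_v|^{-\gamma^2}$. For every $U\sub V(F)$ we then have
\begin{equation}\label{box}
\tfrac14n^{-|A|-\gamma^2m}\le\pr(\cE)\le p^{e(U)}\prod_{v\in U}|\Lambda_v|.
\end{equation}
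The first inequality is a comparison with full lists, and the second is a union bound over the images of $U$.

Maximality also gives $\pr(\phi(v)\in\Lambda'\mid\cE)\le(|\Lambda'|/|\Lambda_v|)^{\gamma^2}$ for $\Lambda'\sub\Lambda_v$. Define $y(v,x)$ to be $\pr(\phi(v)=x\mid\cE)$ if this is at most $n^\gamma/|\Lambda_v|$, and zero otherwise. At most $n^{-\gamma}|\Lambda_v|$ values are discarded for each $v$, and $\phi$ is injective. Therefore
\begin{equation}\label{rows}
\sum_xy(v,x)\ge1-n^{-\gamma^3}\qquad\text{and}\qquad\sum_vy(v,x)\le1.
\end{equation}

\smallskip\noindent\emph{Hall's condition.}
Let $j(v)=\max\{0,\lfloor\log_{1/p}(n^{-2\gamma}|\Lambda_v|)\rfloor\}$ and $S_v=S_{v,j(v)}$. We claim that, for this family,
\begin{equation}\label{approx}
|U|\le n\mu_{p_1}\up U+2\gamma^2m\qquad\text{for all }U\sub V(F).
\end{equation}
We may assume $n\mu_{p_1}\up U\le m$, so that $\up U$ has a container $\cC$. If $y(v,x)>0$, then $\Gamma(v)\cap A\sub W_x$ and $p^{j(v)}\ge\min\{1,n^\gamma y(v,x)\}$. Different vertices have different private elements, so
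\[h_\cC(W_x)\ge1-\exp\Bigl(-n^\gamma\sum_{v\in U}y(v,x)\Bigr)\ge\bigl(1-e^{-n^\gamma}\bigr)\sum_{v\in U}y(v,x).\]
Summing over $x$ and using \eqref{rows}, \eqref{typical} and Lemma~\ref{containers} gives \eqref{approx}.

Let $Z_0\sub V(F)$ be maximal subject to $|Z_0|\ge(1+\kappa)n\mu_{p_1}\up{Z_0}$. By \eqref{approx}, $|Z_0|=O(\gamma^2m)$. By maximality and subadditivity of measure, $(S_v)_{v\notin Z_0}$ is $(p_1,(1+\kappa)n)$-Hall.

\smallskip\noindent\emph{The orientation.}
Apply Lemma~\ref{orient} to $F$ and $Z_0$ with $b(v)=\lceil\log_{1/p}(n^\gamma|\Lambda_v|)\rceil$. Since $p^{-b(v)}\le n^2$, taking $U=Z$ in \eqref{box} gives
\[\tfrac14n^{-|A|-\gamma^2m}\le n^{-\gamma|Z|}p^{e(Z)-b(Z)}\le n^{-\gamma|Z|+2|Z_0|}.\]
Thus $|Z|=O(\gamma m)$, and $L=X\sm(A\cup Z)$ is large enough. Extend the orientation by directing all edges between $L$ and $A$ toward $A$. For $v\in L$, the set $R_v=\Gamma^+(v)\sm A$ has size at most $b(v)\le j(v)+O(\gamma\log n)$, and no vertex is in more than $\log^3n$ of these sets. Since $\Gamma^+(v)=(S_v\cap A)\cup R_v$, Lemma~\ref{exchange} with parameters $p_1<p_2$ finishes the proof.
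\end{proof}

\begin{proof}[Proof of Lemma~\ref{orient}]
Choose $Z\supseteq Z_0$ to minimize $b(Z)-e(Z)$. Then $e(Z\cup U)-e(Z)\le b(U)$ for all $U$ disjoint from $Z$. This is Hall's condition for assigning each edge not inside $Z$ to one of its ends outside $Z$, with $v$ used at most $b(v)$ times.
\end{proof}

The other two lemmas rest on hypercontractivity. Couple $W\sim\mu_p$ and $W'\sim\mu_{p'}$ coordinatewise so that $W\sub W'$. There is a $c=c(p,p')\in(0,1)$ such that every $f$ with values in $[0,1]$ satisfies
\begin{equation}\label{hyper}
\E\bigl[\E[f(W)\mid W']^2\bigr]\le(\E f(W))^{1+c}.
\end{equation}
Indeed, conditioning on $W'$ sends the $p$-biased character of a set $S$ to $\rho^{|S|}$ times the $p'$-biased one, where $\rho^2=\frac{p(1-p')}{p'(1-p)}<1$. So the left side is $\|T_\rho f\|_2^2$, where $T_\rho$ is the noise operator for $\mu_p$. By the General Hypercontractivity Theorem \cite[Chapter 10]{OD}, $\|T_\rho f\|_2\le\|f\|_{s/(s-1)}$ whenever $s>2$ and $\rho\le(s-1)^{-1/2}\min\{p,1-p\}^{1/2-1/s}$. This holds for $s$ close to $2$, and gives \eqref{hyper} with $c=1-2/s$.

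\begin{proof}[Proof of Lemma~\ref{exchange}]
Take $\delta=c/6$. By the max-flow min-cut theorem there are functions $f_v\ge0$, supported on the supersets of $S_v$, with $\sum_vf_v\le1$ and with mean $1/M$ under $\mu_p$. Let $g_v(W')$ equal $\E[f_v(W)\mid W']$ when this is at most $n^{-3\delta}$, and zero otherwise. By \eqref{hyper}, the truncation lowers the mean by at most $n^{3\delta}M^{-1-c}=o(1/M)$.

Average $g_v$ over the coordinates outside $A$ to obtain a function $\bar g_v$ on subsets of $A$. As $g_v$ is supported on the supersets of $S_v$, we have $\bar g_v\le n^{-3\delta}(p')^{|S_v\sm A|}$. With $W$ now as in the statement, put
\[\pi_v(W)=\bar g_v(W\cap A)\,(p')^{-|R_v|}\,\mathbf 1[R_v\sub W].\]
This satisfies (i)--(iii).

For (iv), condition on $W\cap A$. The sum $\sum_v\pi_v$ then has mean at most $1$, and each term is at most $n^{-3\delta+o(1)}$. The Hall condition for singletons gives $|S_v|=O(\log n)$, so $L$ can be split into $O(n^\delta\log n)$ classes, in each of which the $R_v$ are disjoint. By Bernstein's inequality, the sum over a class exceeds its mean by $n^{-4\delta/3}$ with probability $n^{-\omega(1)}$. This proves (iv).

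Finally, (i), (ii) and (iv) give $\E\sum_{v\in U}\pi_v\le(1+o(1))\mu_{p'}\up U+|U|n^{-\omega(1)}$, where $\up U$ refers to the new sets. Together with (iii), this is the last assertion.
\end{proof}

The next proof follows the container scheme of Kleitman and Winston \cite{KW}. Hypercontractivity was used for the related purpose of sparsifying DNF formulas in \cite{LWZ}.

\begin{proof}[Proof of Lemma~\ref{containers}]
For $I\sub J$ let
\[\cB_I=\{W:\pr(W'\in\up I\mid W)\ge1-1/\log n\}.\]
Call $j$ \emph{light} for $I$ if $\mu_p(\up j\sm\cB_I)\le1/(n\log^3n)$, and let $\cC_I$ be the union of $\cB_I$ and all $\up j$ with $j$ light. If $n\mu_{p'}\up I\le m$, then Markov's inequality gives
\[n\mu_p(\cC_I)\le n\mu_{p'}\up I+3m/\log n.\]
The containers are the $\cC_I$ with $n\mu_{p'}\up I\le m$ and $|I|\le mn^{-c/2}$. There are at most $e^{m/\log n}$ of them.

Suppose $j$ is not light for $I$, and put $\beta=\mu_p(\up j\sm\cB_I)$. By Cauchy--Schwarz and \eqref{hyper},
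\[\frac\beta{\log n}\le\pr\bigl(W\in\up j\sm\cB_I,\ W'\in\up j\sm\up I\bigr)\le\bigl(\beta^{1+c}\mu_{p'}(\up j\sm\up I)\bigr)^{1/2}.\]
So adding $j$ to $I$ raises $\mu_{p'}\up I$ by at least $\beta^{1-c}/\log^2n\ge n^{-1+c/2}$. Given $U$, start from $I=\emptyset$ and keep adding members of $U$ that are not light. This stops within $mn^{-c/2}$ steps, and then $\up U\sub\cC_I$.
\end{proof}

\section{An upper bound on the threshold}

Here we prove \eqref{upper}. We split $H$ into boundedly many layers of small maximum degree and embed each with the following lemma, whose proof is deferred to the end of the section.

\begin{lem}\label{lists}
Fix $0<p<p'<1$ and $0<\delta<1$, and let $\eta=\delta^2/500$. Let $F$ be an oriented graph with at most $n$ vertices and maximum degree at most $n^\eta$. Let $w:V(F)\times[n]\to[0,\infty)$ have row and column sums at most $n^\eta$ and satisfy
\[w(v,x)\le n^{-\delta}p^{d^+(v)}.\]
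Suppose $\phi:V(F)\to[n]$ is a random injection such that, for every partial map $f$,
\[\pr(\phi\text{ extends }f)\le w(f):=\prod_{v\in\operatorname{dom}f}w(v,f(v)).\]
Then w.h.p.\ $G_{n,p'}$ contains $\psi(F)$ for some $\psi$ in the support of $\phi$.
\end{lem}

\begin{proof}[Proof of \eqref{upper}]
Fix an orientation satisfying \eqref{hall}. Taking $U$ to be a singleton shows that all out-degrees are at most $\log_{1/p}n$. Let $\delta=\delta(p_1,p_2)$ be as in Lemma~\ref{exchange}, and let $\eta=\delta^2/500$.

\smallskip\noindent\emph{The layers.}
Start with $V_0=V(H)$. Given $V_i$, let $A$ be the set of vertices of degree greater than $n^\eta$ in $H[V_i]$, so that $|A|=O(|V_i|n^{-\eta}\log n)$. Apply Lemma~\ref{orient} to $F=H[V_i\sm A]$, with $b(v)=d_F^+(v)+1$ and with $Z_0$ the set of out-neighbors of $A$ in $F$. We get
\[|Z|\le b(Z)-e(Z)\le b(Z_0)=O(|A|\log^2n).\]
Put $V_{i+1}=A\cup Z$ and $L_i=V_i\sm V_{i+1}$. Since $|V_{i+1}|\le n^{-\eta/2}|V_i|$, there are $O(1)$ layers.

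For $v\in L_i$, let $S_v=\Gamma^+(v)\cap V_i$ in the original orientation, and let $R_v=\Gamma(v)\cap Z$. Let $d'(v)$ be the out-degree of $v$ within $L_i$ in the orientation supplied by Lemma~\ref{orient}. Then
\begin{equation}\label{budget}
\Gamma(v)\cap V_{i+1}=(S_v\cap A)\cup R_v\qquad\text{and}\qquad |R_v|+d'(v)\le|S_v\sm A|+1.
\end{equation}

Write $p_1=p^\theta$ and fix a small $\kappa>0$. By \ref{boost}, $(S_v)_{v\in L_i}$ is $(p_1,M_i)$-Hall, where $M_0=(1-\alpha)^{1-\theta}n$ and $M_i=\kappa n$ for $i\ge1$. If $\kappa$ is small enough, there are disjoint sets $Q_i\sub[n]$ of sizes $\lceil(1+\kappa)M_i\rceil$. We embed $L_i$ in $Q_i$, in decreasing order of $i$.

\smallskip\noindent\emph{One layer.}
Suppose $V_{i+1}$ has been embedded using only edges inside $\bigcup_{j>i}Q_j$. Couple $G_{n,p_2}\sub G_{n,p'}$. For $x\in Q_i$, let $W_x$ be the set of vertices of $V_{i+1}$ whose images are adjacent to $x$ in $G_{n,p_2}$. These are independent $p_2$-random sets. Take the functions $\pi_v$, $v\in L_i$, from Lemma~\ref{exchange}. By (ii)--(iv) and Bernstein's inequality, w.h.p.\ all $v\in L_i$ and $x\in Q_i$ satisfy
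\[\sum_{x'\in Q_i}\pi_v(W_{x'})=1+\kappa+o(1)\qquad\text{and}\qquad\sum_{v'\in L_i}\pi_{v'}(W_x)\le1+o(1).\]
Fix such sets $W_x$. Put $w(v,x)=2\pi_v(W_x)\log^2n$ for $x\in Q_i$, and $w(v,x)=0$ otherwise. The row and column sums of $w$ are $O(\log^2n)$, and (ii) and \eqref{budget} give $w(v,x)\le n^{-\delta}p_2^{d'(v)}$.

We obtain $\phi$ by sparsification, as in \cite{PSSS}. Form a bipartite graph between $L_i$ and $Q_i$ by including each pair $(v,x)$ independently with probability $w(v,x)/2$. By Chernoff's bound, w.h.p.\ all degrees in $L_i$ are above $(1+\kappa/2)\log^2n$ and all degrees in $Q_i$ are below it. In that case some matching covers $L_i$. Condition on this event and let $\phi$ be such a matching. For nonempty $f$ we have
\[\pr(\phi\text{ extends }f)\le2\cdot2^{-|\operatorname{dom}f|}w(f)\le w(f).\]
The edges inside $Q_i$ have not been examined. So Lemma~\ref{lists}, with parameters $p_2<p'$, w.h.p.\ gives an embedding of $H[L_i]$ in $G_{n,p'}$ that lies in the support of $\phi$. By (i) and \eqref{budget}, it also respects the edges between $L_i$ and $V_{i+1}$.
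\end{proof}

For Lemma~\ref{lists} we use the fragmentation method of \cite{ALWZ,FKNP}, in the form given by Park and Pham \cite{PP}. A \emph{fragment} of a set $W$ with respect to a nonempty family $\cF$ is a minimal set $T$ such that $W\cup T$ contains a member of $\cF$. Every member of $\cF$ contains a fragment of $W$. The following is the counting step of \cite{PP}.

\begin{lem}\label{frag}
If $W\sim\mu_p$ and $a$ is a nonnegative function on sets, then
\[\E\sum_{T\text{ a fragment of }W}a(T)\le\max_{B\in\cF}\sum_{T\sub B}a(T)\Bigl(\frac{1-p}p\Bigr)^{|T|}.\]
\end{lem}

\begin{proof}
Group the pairs $(W,T)$ by $Y=W\cup T$, noting that $\mu_p(W)=\mu_p(Y)((1-p)/p)^{|T|}$. If $B$ is any member of $\cF$ inside $Y$, then minimality forces $T\sub B$.
\end{proof}

Counting the components of fragments is a known way to save logarithms \cite{KNP,Spiro}. We need more, since $F$ may have dense subgraphs of every size and we can spend the density $p$ only once. We therefore alternate two steps. The edges already exposed guarantee that a fragment has many small components, and a sprinkling of density $o(1)$ removes most of them.

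\begin{proof}[Proof of Lemma~\ref{lists}]
Put $\Delta=n^\eta$ and $\sigma=\log^{-2}n$, and let $\cF$ consist of the edge sets $\psi(F)$ with $\psi$ in the support of $\phi$. For $W\sub E(K_n)$, let $t(W,\phi)$ be the least number of vertices in a fragment of $W$ contained in $\phi(F)$. Let $W$ be $q$-random with $q\ge p$, and let $Y$ be $\sigma$-random, with $W,Y,\phi$ independent. We will show that
\begin{equation}\label{shrink}
t(W\cup Y,\phi)\le(1-\delta/24)\,t(W,\phi)\qquad\text{with probability }1-O(n^{-\eta}).
\end{equation}
This suffices. Starting from $G_{n,p}$, after $O(\log n)$ sprinklings we w.h.p.\ reach $t=0$, at total density $p+O(1/\log n)<p'$.

For $T\sub E(K_n)$ define
\[a(T)=\sum_g\prod_{x\in V(T)}w(g(x),x),\]
where $g$ ranges over the injections $V(T)\to V(F)$ sending edges to edges. Then $\pr(T\sub\phi(F))\le a(T)$, and $a(T)$ is at most the product of its values on the components of $T$. We will use the fact that, in a graph of maximum degree $\Delta$, a vertex lies in at most $\Delta^{2(j-1)}$ subtrees with $j$ vertices.

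\smallskip\noindent\emph{Fragments have many components.}
Put $\lambda=(1-p)/p$. We first show that, for $B\in\cF$ and $j\ge2$,
\begin{equation}\label{conn}
\sum_{T\sub B\text{ connected},\ v_T=j}a(T)\lambda^{|T|}\le n\Delta\,(\Delta^3n^{-\delta}/p)^{j-1}\le n^{2-\delta j/2}.
\end{equation}
Expand $a(T)$ and group the terms by the map $g$. Each $g$ that occurs is determined by a pair $(x_0,g(x_0))$, a $j$-vertex subtree of $B$ containing $x_0$, and the images of the other vertices of that tree. The pairs have total weight at most $n\Delta$, and there are at most $\Delta^{3(j-1)}$ choices for the rest. If $g$ has image $U$, then the graphs $T$ compatible with it contribute at most $(1+\lambda)^{e(U)}=p^{-e(U)}$ to $\sum\lambda^{|T|}$. Finally,
\[e(U)\le\sum_{x\ne x_0}\bigl(d^+(g(x))+1\bigr),\]
so the bound on $w$ gives \eqref{conn}.

Call $T\neq\emptyset$ \emph{bad} if its number of components $c(T)$ is at most $\delta v_T/12$. A bad $T$ has $n^{\delta v_T/4-3c(T)}\ge1$. Inserting this factor and summing component by component gives
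\[\sum_{T\sub B\text{ bad}}a(T)\lambda^{|T|}\le\exp\Bigl(\sum_{j\ge2}n^{-1-\delta j/4}\Bigr)-1\le\frac1n.\]
By Lemma~\ref{frag}, with probability at least $1-1/n$ no fragment of $W$ inside $\phi(F)$ is bad.

\smallskip\noindent\emph{Sprinkling removes small components.}
Fix $W$ and let $s=\lceil1/\eta\rceil$. For each $\psi$ in the support, choose a fragment $T_\psi\sub\psi(F)$ of $W$ with $t(W,\psi)$ vertices. Call a component \emph{small} if it has at most $s$ vertices. Let $B_\psi$ be the union of the small components of $T_\psi$, and let $U_\psi\sub V(F)$ be the preimage of the vertices of the other components. The \emph{type} of $\psi$ is the pair $(t,f)$, where $t=t(W,\psi)$ and $f$ is the restriction of $\psi$ to $U_\psi$. Let $\cF_{t,f}$ be the family of all $B_\psi$ with $\psi$ of type $(t,f)$.

Suppose $\phi$ has type $(t,f)$, and choose a fragment $T'\sub B_\phi$ of $Y$ with respect to $\cF_{t,f}$. Then $Y\cup T'\supseteq B_\psi$ for some $\psi$ of the same type. Also $T_\psi\sm B_\psi\sub f(F[U_\phi])\sub\phi(F)$. Hence
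\begin{equation}\label{step}
t(W\cup Y,\phi)\le|U_\phi|+v_{T'}.
\end{equation}
If $T_\phi$ is not bad, it has at least $\delta t/12-t/s\ge\delta t/24$ small components, so $|U_\phi|\le(1-\delta/12)t$. It remains to show that $v_{T'}>\delta t/24$ has probability $O(n^{-\eta})$. We may assume $t\ge1$.

Each member of $\cF_{t,f}$ avoids the image of $f$, has at most $st$ edges, and has maximum degree less than $s$. For a subgraph $T$ of such a member, $\pr(\phi\text{ extends }f,\ T\sub\phi(F))\le w(f)a(T)$. A component with $j\ge2$ vertices contributes at most $\Delta(\Delta n^{-\delta})^{j-1}\le(\Delta n^{-\delta/2})^j$ to $a(T)$, so
\[a(T)\sigma^{-|T|}\le(\Delta n^{-\delta/2}\sigma^{-s})^{v_T}\le n^{-\delta v_T/3}.\]
Lemma~\ref{frag}, applied to $Y$ and $\cF_{t,f}$, now gives
\begin{equation}\label{type}
\pr\bigl(\phi\text{ has type }(t,f),\ v_{T'}>\delta t/24\bigr)\le w(f)\,2^{st}n^{-\delta^2t/72}.
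\end{equation}

We sum this over $f$. The domain $U$ of $f$ has at most $t$ vertices, and every component of $F[U]$ has more than $s$. With $z=(2n^{1/s}\Delta^2)^{-1}$, sets of the latter kind satisfy
\[\sum_Uz^{|U|}\le\exp\Bigl(\sum_{j>s}n\Delta^{2j}z^j\Bigr)\le e,\]
so there are at most $ez^{-t}$ possible domains. For each domain, $\sum_fw(f)\le\Delta^t$. The sum of \eqref{type} over $f$ is therefore at most
\[e\bigl(2^{s+1}n^{4\eta-\delta^2/72}\bigr)^t\le n^{-\eta t}.\]
Summing over $t\ge1$ and using \eqref{step} proves \eqref{shrink}.
\end{proof}

\section{The expectation threshold}

Here we prove Theorem~\ref{gap}(b). We may assume $\eps<1$ and, by enlarging $K$, that $n$ is large. Put $p=\eps/2$ and $q=1/(K\log(2\tau))$, with $K$ large in terms of $\eps$. By Theorem~\ref{MT}, it is enough to show that if $v_H\le m$ and $\pe(H)\le q$, then $\por(H)\le p$.

Every $U\sub V(H)$ satisfies $n^{|U|}q^{e(U)}\ge1$. So by Hakimi's theorem \cite{Hakimi}, $H$ has an orientation with all out-degrees at most $r=\lceil\log n/\log(1/q)\rceil\le\log n$. We check \eqref{hall} for this orientation, starting from the bound
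\begin{equation}\label{codeg}
|\{v:S\sub\Gamma^+(v)\}|\le n(8q)^{|S|}\qquad\text{for all }S\sub V(H).
\end{equation}

\begin{proof}[Proof of \eqref{codeg}]
Let $t$ be the left side and $s=|S|$. We may assume $1\le s\le r$ and $t\ge1$. Since $K_{s,t}\sub H$, we have $n^s(enq^s/t)^t\ge1$, so $t\le\max\{e^2nq^s,\,s\log n\}$. The first term is at most $n(8q)^s$. So is the second, because $q=\Omega(1/\log\log n)$ gives $n(8q)^s\ge n(8q)^r\ge q8^r\ge\log^2n$.
\end{proof}

\begin{proof}[Proof of \eqref{hall}]
Fix a nonempty $U$ and put $\beta=|U|/n\le m/n\le1/2$ and $q'=8q/p^2$. Let $U_S=\{v\in U:S\sub\Gamma^+(v)\}$, and choose $S$ to maximize $|U_S|/(q')^{|S|}$. Comparing with $S=\emptyset$ and using \eqref{codeg}, we get $p^{|S|}\ge\beta^{1/2}$. For $v\in U_S$ let $B_0(v)=\Gamma^+(v)\sm S$. By maximality, a uniformly random $v\in U_S$ has $\pr(T\sub B_0(v))\le(q')^{|T|}$ for every $T$. It suffices to show that a $p$-random set contains some $B_0(v)$ with probability at least $\beta^{1/2}$.

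For this we stop the usual fragmentation argument \cite{ALWZ,FKNP,PP} early. Let $j=\lceil\log_2(4\tau\log(2/p))\rceil$ and $r_i=\lfloor r2^{-i}\rfloor$. Let $W_1,\dots,W_j$ be independent $256q'$-random sets. Their union has density at most $p/2$ if $K$ is large.

Suppose the vertices $v$ surviving $i$ rounds have sets $B_i(v)\sub B_0(v)$ of size at most $r_i$. Let $B_{i+1}(v)\sub B_i(v)$ be a fragment of $W_{i+1}$ with respect to the family of these sets, and discard $v$ if $|B_{i+1}(v)|>r_i/2$. By Lemma~\ref{frag}, a random $v$ is discarded in this round with probability at most $2^{r_i}256^{-r_i/2}=8^{-r_i}$, and it is never discarded if $r_i=0$. The positive $r_i$ are distinct, so $v$ survives all rounds with probability at least $6/7$.

If $v$ survives, then $W_1\cup\dots\cup W_j\cup B_j(v)$ contains some $B_0(u)$. A further independent $(p/2)$-random set contains $B_j(v)$ with probability at least $(p/2)^{r2^{-j}}\ge(m/n)^{1/4}\ge\beta^{1/4}$. Since $\beta\le1/2$, we have $\frac67\beta^{1/4}\ge\beta^{1/2}$, as required.
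\end{proof}

\end{document}
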